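\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sp}{\mathbf{S}^2}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\vv}{\langle v\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{A Direct Proof of the Acoustic Limit\\ for the Boltzmann Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Guo, Jang and Jiang on the acoustic limit of the Boltzmann equation in optimal scaling, with the same kernels, norms and rate. The solution is bounded in a weighted $L^\infty_vH^4_x$ space, uniformly in the Knudsen number, by energy estimates and Duhamel's formula. The proof uses neither a Hilbert expansion nor a solution of the Euler equations.
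\end{abstract}

\section{Introduction and Main Results}

Let $\Omega$ be $\R^3$ or the torus $\mathbf{T}^3$. A gas with Knudsen number $\eps>0$ is described by a density $F(t,x,v)\ge0$, $x\in\Omega$, $v\in\R^3$, which solves
\begin{equation}\label{boltzmann}
DF\equiv\partial_tF+v\cdot\nabla_xF=\frac1\eps Q(F,F).
\end{equation}
We write the collision operator in symmetric form,
\begin{equation}\label{Q}
Q(g,h)=\frac12\int_{\R^3\times\Sp}B\,\{g'h_*'+h'g_*'-gh_*-hg_*\}\,d\omega\,dv_*,
\qquad B=|v-v_*|^\gamma b(\cos\vartheta).
\end{equation}
Primes and stars denote evaluation at $v_*$, $v'=v-[(v-v_*)\cdot\omega]\omega$ and $v_*'=v_*+[(v-v_*)\cdot\omega]\omega$, and $\vartheta$ is the angle between $v_*-v$ and $\omega$. We assume $-3<\gamma\le1$ and $0<b(\cos\vartheta)\le C|\cos\vartheta|$ almost everywhere. Since $\pm\omega$ give the same collision, we may take $b$ even. The measure $B\,d\omega\,dv_*\,dv$ is then invariant under $(v,v_*)\mapsto(v_*,v)$ and under $(v,v_*)\mapsto(v',v_*')$.

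\subsection{Maxwellians and the Acoustic System}

Set
\[
\cM(\rho,\mathfrak u,T)=\frac{\rho}{(2\pi T)^{3/2}}\,e^{-|v-\mathfrak u|^2/2T},\qquad
\mu=\cM(1,0,1),\qquad \psi=(1,v,|v|^2).
\]
For every Maxwellian $M$, the symmetries above and the identity $M'M_*'=MM_*$ give
\begin{gather}
\int Q(g,h)\,\psi\,dv=0,\qquad Q(M,M\psi)=0,\label{invariants}\\
\int Q(M,M\phi)\,\phi\,dv=-\frac18\int B\,MM_*(\phi'+\phi_*'-\phi-\phi_*)^2\,d\omega\,dv_*\,dv\le0.\label{sign}
\end{gather}
With $\vv=(1+|v|^2)^{1/2}$, the collision frequency $\nu=\int B\mu_*\,d\omega\,dv_*$ is comparable to $\vv^\gamma$, and
\begin{equation}\label{nu}
\int|v-v_*|^\gamma\mu_*^a\,dv_*\le C_a\,\nu(v)\qquad\text{for each }a>0.
\end{equation}
The only substantial result of kinetic theory that we quote is the coercivity at the fixed Maxwellian $\mu$ (\cite{Grad} for $0\le\gamma\le1$, \cite{Guo} for $-3<\gamma<0$). There is $c_0>0$ such that for $g\in L^2(\nu\mu^{-1}dv)$,
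\begin{equation}\label{coercivity}
\int 2Q(\mu,g)\,g\,\mu^{-1}dv\le-c_0\int\nu g^2\mu^{-1}dv\qquad\text{if }\int g\,\psi\,dv=0.
\end{equation}

Let $(\sigma,u,\theta)$ solve the acoustic system
\begin{equation}\label{acoustic}
\partial_t\sigma+\nabla_x\cdot u=0,\qquad
\partial_tu+\nabla_x(\sigma+\theta)=0,\qquad
\tfrac32\partial_t\theta+\nabla_x\cdot u=0
\end{equation}
with data $(\sigma^0,u^0,\theta^0)$. The $H^k$ norms of $(\sigma,u,\sqrt{3/2}\,\theta)$ are conserved. For an amplitude $\delta>0$, define
\[
G=\Big\{\sigma+v\cdot u+\frac{|v|^2-3}{2}\,\theta\Big\}\mu,\qquad
M^\delta=\cM(1+\delta\sigma^0,\delta u^0,1+\delta\theta^0).
\]
Let $\PP$ be the orthogonal projection of $L^2(\mu^{-1}dv)$ onto the span of the components of $\mu\psi$, so that $\PP g$ and $g$ have the same $\psi$-moments. Then $\PP G=G$, and \eqref{acoustic} is the equation $\PP DG=0$. The problem is to show that $G^\eps=(F-\mu)/\delta$ stays close to $G$.

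\subsection{Main Theorems}

For renormalized solutions, the acoustic limit was obtained by Bardos, Golse and Levermore \cite{BGL}, and it was extended in \cite{GL,JLM} to amplitudes $\delta=O(\sqrt\eps)$. For classical solutions, Nishida \cite{Nishida} reached the compressible Euler limit with analytic data, and Jang and Jiang \cite{JJ} treated the acoustic limit with $\delta=\eps$.

The whole range $\eps\ll\delta\ll1$ was settled by Guo, Jang and Jiang \cite{GJJ}. They solve the Euler equations, build Caflisch's Hilbert expansion \cite{Caf} on that solution, bound the remainder by an $L^2$--$L^\infty$ argument, and finally compare the Euler flow with \eqref{acoustic}. The recent extension to mixtures \cite{WWX} takes the same route. For the Landau equation, Duan, Yang and Yu \cite{DYY} avoid the Hilbert expansion. They keep the Euler flow as a background, subtract a Chapman--Enskog correction, and use an $\eps$-dependent energy together with the viscous dissipation.

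We prove the theorem of \cite{GJJ} by estimating $F-\mu$ itself. For $g=g(x,v)$, let $|g|_k$ be the function $v\mapsto\|g(\cdot,v)\|_{H^k(\Omega)}$, and put
\[
\|g\|_{X^k}=\esssup_v\,\mu^{-3/4}|g|_k .
\]
The unweighted norms of $L^2(\Omega\times\R^3)$ and $L^\infty(\Omega\times\R^3)$ are written $\|\cdot\|_2$ and $\|\cdot\|_\infty$. Both are bounded by $C\|\cdot\|_{X^2}$.

\begin{theorem}\label{main}
Let $\tau>0$, $A\ge0$ and $(\sigma^0,u^0,\theta^0)\in H^s$ with $s\ge4$. There are positive constants $\eps_0,\delta_0,C,C'$, depending only on the kernel, $\tau$, $A$ and the $H^4$ norm of these data, with the following property. If $0<\eps\le\eps_0$, $0<\delta\le\delta_0$, and $F_0\ge0$ satisfies
\begin{equation}\label{data}
\beta\equiv\|F_0-M^\delta\|_{X^4}\le A\eps,
\end{equation}
then \eqref{boltzmann} has a solution $F=\mu+\delta G^\eps\ge0$ on $[0,\tau]$ with $F(0)=F_0$, and
\begin{equation}\label{rate}
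\sup_{0\le t\le\tau}\|G^\eps-G\|_\infty+\sup_{0\le t\le\tau}\|G^\eps-G\|_2
\le C\Big\{\frac\beta\delta+\sqrt\eps+\delta\Big\}\le C'\Big\{\frac\eps\delta+\delta\Big\}.
\end{equation}
\end{theorem}

\noindent{\bf Remark.} Theorem 1.1 of \cite{GJJ} does not prescribe $F(0)$. It refers to solutions constructed in its proof, which start from $M^\delta+O(\eps)$. In \eqref{data} this $O(\eps)$ is measured in $X^4$. The choice $F_0=M^\delta$, $A=0$ already gives their statement, and it gives convergence with no relation between $\eps$ and $\delta$. Any nonnegative truncated Hilbert expansion whose correction terms are bounded in $X^4$ is also admissible. Their intermediate theorem on the Euler limit, where the remainder need only lie in a weighted $L^2\cap L^\infty$, is neither used nor reproved here.
\medskip

We now fix the remaining notation. For $g(x,v)$ and $\varphi(v)$, let
\[
\|g\|_{\cH^k}^2=\int|g|_k^2\,\mu^{-1}dv,\qquad
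[\varphi]^2=\int\nu\varphi^2\mu^{-1}dv,\qquad
\|g\|_\nu=[\,|g|_3\,].
\]
Then $\|g\|_{L^2_vH^k_x}\le\|g\|_{\cH^k}\le C\|g\|_{X^k}$. Let $\bar Q$ be the operator \eqref{Q} with four plus signs. For $2\le k\le4$ the space $H^k$ is an algebra, so Minkowski's inequality gives
\begin{equation}\label{minkowski}
|Q(g,h)|_k\le C\bar Q(|g|_k,|h|_k),\qquad |Q(\mu,h)|_k\le\bar Q(\mu,|h|_k).
\end{equation}
Since $\mu'\mu_*'=\mu\mu_*$, \eqref{nu} yields $\bar Q(\mu^{3/4},\mu^{3/4})\le C\nu\mu^{3/4}$, and hence
\begin{equation}\label{bilinear}
\|\nu^{-1}Q(g,h)\|_{X^k}\le C\|g\|_{X^k}\|h\|_{X^k}.
\end{equation}
Write $2Q(\mu,g)=-\nu g+Kg$. The equation
\begin{equation}\label{linear}
Dg=\frac1\eps\{2Q(\mu,g)+S\}
\end{equation}
is understood in the form
\begin{equation}\label{duhamel}
g(t,x,v)=e^{-\nu t/\eps}g(0,x-vt,v)+\frac1\eps\int_0^te^{-\nu(t-s)/\eps}\{Kg+S\}(s,x-v(t-s),v)\,ds.
\end{equation}
By a solution of \eqref{boltzmann} we mean $F=\mu+f$, where $f(t)$ is bounded in $X^4$ and satisfies \eqref{duhamel} with $g=f$, $S=Q(f,f)$. For almost every $v$, the functions $f(t,x,v)$ and $f(t,x+vt,v)$ are then Lipschitz in $t$ with values in $H^3$ and $H^4$ respectively, with constants $O(\vv\mu^{3/4})$ for fixed $\eps$. This justifies the energy identities below.

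Theorem \ref{main} rests on the following a priori bound.

\begin{theorem}\label{uniform}
In the setting of Theorem \ref{main} there are positive constants $N_0,\eps_0,\delta_0,C_*$, with the same dependence, such that the following holds for $\eps\le\eps_0$ and $\delta\le\delta_0$. If $F=\mu+f$ is a solution on $[0,t_1]$, $0\le t_1\le\tau$, with $F(0)=F_0$, then
\[
N\equiv\sup_{0\le t\le t_1}\|f(t)\|_{X^4}\le N_0\quad\Longrightarrow\quad N\le C_*(\beta+\delta).
\]
\end{theorem}

To prove it we write $F=M+R$, where $M$ is the Maxwellian with the same moments as $F$. An energy estimate with three derivatives and the weight $1/\mu$ shows that $R/\eps$ is small in $L^1_t$. This pays for every commutator in the energy estimate with four derivatives and the weight $1/M$, so that only the sign \eqref{sign} is needed there. The weight $1/M$ produces a factor $|v|^3$, which the $X^4$ norm absorbs. Finally, translations are isometries of $H^4$, so one use of \eqref{duhamel} recovers the $X^4$ norm from the energy. The factor $\eps^{-3/2}$ lost at the corresponding step of \cite{GJJ} does not appear, and no expansion is needed to make up for it.

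The ingredients have earlier sources. The splitting $F=M+R$, and energy estimates for derivatives of $F$ with the weight $1/M$, are those of Liu, Yang and Yu \cite{LYY}. The splitting is used without any expansion in \cite{BK}, for the incompressible Euler limit. In \cite{JSWZZ} the top derivatives of $M$ and $R$ are estimated together to avoid a loss of regularity, as they are here. Supporting the weight $1/M$ by a heavier fixed Gaussian weight is the idea of \cite{Caf,GJJ}. The spaces $L^\infty_vH^k_x$ and the passage from $L^2_v$ to $L^\infty_v$ go back to Grad and Ukai \cite{Grad,Ukai}. What we add is the arrangement just described.

\section{Uniform Estimate}

In this section $F$ is as in Theorem \ref{uniform}, suprema in time are over $[0,t_1]$, and $N,\eps,\delta$ are small. Constants do not depend on $N,\eps,\delta,t_1$.

Near $\mu$, the moments $U=\int(\cM-\mu)\psi\,dv\in\R^5$ are smooth coordinates on the set of Maxwellians. Call the corresponding Maxwellian $\cM_U$. For small $|U|$ and each $j\ge0$,
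\begin{equation}\label{gauss}
\cM_U\ge c\mu^{9/8},\qquad|\partial_U^j\cM_U|\le C_j\mu^{7/8},\qquad|\partial_U^j\log\cM_U|\le C_j\vv^2.
\end{equation}
The differential of $\cM_U$ at $U=0$ sends $\int g\psi\,dv$ to $\PP g$. We use two standard composition estimates \cite{Majda}. If $\Psi$ is smooth on a fixed ball about $0$, and $U,V$ are small in $H^4$, then
\begin{equation}\label{composition}
\begin{split}
\|\Psi(U)-\Psi(V)\|_{H^4}&\le C\|\Psi\|_{C^5}\|U-V\|_{H^4},\\
\|\Psi(U)-\Psi(0)-\Psi'(0)U\|_{H^4}&\le C\|\Psi\|_{C^6}\|U\|_{H^4}^2.
\end{split}
\end{equation}
We apply them for each fixed $v$, with the bounds \eqref{gauss}. The coordinates of $M^\delta$ are $\delta\int G(0)\psi\,dv+O(\delta^2)$ in $H^4$, so \eqref{data} gives
\begin{equation}\label{initial}
\|f(0)-\delta G(0)\|_{X^4}\le\beta+C\delta^2,\qquad\|f(0)\|_{X^4}\le C(\beta+\delta).
\end{equation}

Theorem \ref{uniform} follows from two lemmas.

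\begin{lemma}[$L^2$ Estimate]\label{l2}
We have
\begin{align}
\sup_t\|f-\delta G\|_{\cH^2}&\le C\{\beta+\delta^2+N(\sqrt\eps+N)\},\label{low}\\
\sup_t\|f\|_{L^2_vH^4_x}&\le C\{\beta+\delta+N(\sqrt\eps+N)^{1/2}\}.\label{high}
\end{align}
\end{lemma}

\begin{lemma}[$L^\infty$ Estimate]\label{linfty}
Let $2\le k\le4$. If $g(t)$ is bounded in $X^k$ and solves \eqref{linear}, then
\[
\sup_t\|g\|_{X^k}\le C\Big\{\|g(0)\|_{X^k}+\sup_t\|g\|_{L^2_vH^k_x}+\sup_t\|\nu^{-1}S\|_{X^k}\Big\}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{uniform}]
Take $k=4$, $g=f$ and $S=Q(f,f)$ in Lemma \ref{linfty}. By \eqref{initial}, \eqref{high} and \eqref{bilinear},
\[
N\le C\{\beta+\delta+N(\sqrt\eps+N)^{1/2}+N^2\}.
\]
For small $N_0$ and $\eps_0$, the last two terms are absorbed on the left.
\end{proof}

\subsection{$L^2$ Estimate for $f$}

One inequality handles all collision terms that have no sign.

\begin{lemma}\label{trilinear}
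For nonnegative functions $\varphi,\chi$ of $v$,
\[
\int\bar Q(\mu^{3/4},\varphi)\,\chi\,\mu^{-1}dv\le C[\varphi][\chi].
\]
\end{lemma}

\begin{proof}
Put $p=\varphi/\sqrt\mu$ and $q=\chi/\sqrt\mu$. The left side equals
\[
\frac12\int B\sqrt{\mu_*}\,q\,\big\{(\mu')^{1/4}p_*'+(\mu_*')^{1/4}p'+\mu^{1/4}p_*+\mu_*^{1/4}p\big\}\,d\omega\,dv_*\,dv.
\]
By the Cauchy--Schwarz inequality and the symmetries of the measure, each of the four integrals is at most $(\int B\mu_*q^2)^{1/2}(\int B\mu_*^{1/2}p^2)^{1/2}$. Now use \eqref{nu}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l2}]
Define
\[
U=\int f\psi\,dv,\qquad M=\cM_U,\qquad \ell=\log M,\qquad R=F-M.
\]
Then $\int R\psi\,dv=0$. By \eqref{invariants}, $\partial_tU=-\int\psi\,v\cdot\nabla_xf\,dv$, so that $\|U\|_{H^4}+\|\partial_tU\|_{H^3}\le CN$. From \eqref{gauss}, \eqref{composition} and the chain rule,
\begin{equation}\label{M}
\begin{gathered}
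\|M-\mu\|_{X^4}+\|R\|_{X^4}+\|DM\|_{X^3}\le CN,\qquad
\|M-\mu-\PP f\|_{X^4}\le CN^2,\\
|\nabla_x\ell|_3+|D\ell|_3\le CN\vv^3,\qquad c\mu^{9/8}\le M\le C.
\end{gathered}
\end{equation}
The coordinates of $M(0)$ and $M^\delta$ differ by $O(\beta)$ in $H^4$, so $\|R(0)\|_{X^4}\le C\beta$. Since $Q(M,M)=0$,
\begin{equation}\label{split}
Q(F,F)=2Q(M,R)+Q(R,R)=2Q(\mu,R)+Q(h,R),
\end{equation}
where $h=2(M-\mu)+R$ satisfies $\|h\|_{X^4}\le CN$.

\medskip
\noindent{\bf Step 1: the microscopic part.} We have $DR=\eps^{-1}\{2Q(\mu,R)+Q(h,R)\}-DM$. Take the $\cH^3$ inner product with $R$. The $x$-derivatives of $R$ have zero moments, so \eqref{coercivity} applies to each of them. With \eqref{minkowski}, Lemma \ref{trilinear} and \eqref{M}, we obtain
\[
\frac12\frac d{dt}\|R\|_{\cH^3}^2+\frac{c_0}\eps\|R\|_\nu^2\le\frac{CN}\eps\|R\|_\nu^2+CN\|R\|_\nu .
\]
For small $N$, the right side is at most $\frac{c_0}{2\eps}\|R\|_\nu^2+C\eps N^2$. Therefore
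\[
\sup_t\|R\|_{\cH^3}^2+\frac1\eps\int_0^{t_1}\|R\|_\nu^2\,dt\le C(\beta^2+\eps N^2).
\]
By the Cauchy--Schwarz inequality in $t$ and $\beta\le A\eps$,
\begin{equation}\label{R}
\sup_t\|R\|_{\cH^3}\le C(\beta+\sqrt\eps N),\qquad
\frac1\eps\int_0^{t_1}\|R\|_\nu\,dt\le C(\sqrt\eps+N).
\end{equation}

\medskip
\noindent{\bf Step 2: the moments.} Let $w=f-\delta G$. Then $(\II-\PP)w=R+(M-\mu-\PP f)$, and so
\[
\|(\II-\PP)w\|_{\cH^3}\le C(\beta+\sqrt\eps N+N^2).
\]
Since $\PP Df=0$ and $\PP DG=0$,
\[
\partial_t\PP w+\PP(v\cdot\nabla_x\PP w)=-\PP\big(v\cdot\nabla_x(\II-\PP)w\big).
\]
The second term is orthogonal to $\PP w$ in $\cH^2$. The $\cH^2$ norm of the right side is at most $C\|(\II-\PP)w\|_{\cH^3}$. Integrating in time and using \eqref{initial}, we get \eqref{low}.

\medskip
\noindent{\bf Step 3: the top derivatives.} Fix $i\in\{1,2,3\}$, write $\partial=\partial_{x_i}$, and set
\[
E=\iint\frac{(\partial^4F)^2}{M}\,dx\,dv.
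\]
Then
\begin{equation}\label{dE}
\frac{dE}{dt}=-\iint\frac{(\partial^4F)^2}{M}\,D\ell\,dx\,dv+\frac2\eps\iint\partial^4Q(F,F)\,\frac{\partial^4F}{M}\,dx\,dv .
\end{equation}
By \eqref{M}, the first term is at most $CN^3\int\vv^3\mu^{3/2-9/8}dv\le CN^3$. In the second term we split
\[
\frac{\partial^4F}M=\partial^4\ell+Y+\frac{\partial^4R}M,\qquad
Y=4\,\partial\ell\,\partial^3\ell+3(\partial^2\ell)^2+6(\partial\ell)^2\partial^2\ell+(\partial\ell)^4 .
\]
We shall use the product estimate
\begin{equation}\label{product}
\|\partial^ma_1\,\partial^na_2\|_{L^2(\Omega)}\le C\|a_1\|_{H^3}\|a_2\|_{H^3}\qquad(m+n\le3),
\end{equation}
which holds because one factor lies in $H^2\subset L^\infty$.

The function $\partial^4\ell$ is a combination of $1,v,|v|^2$, so it contributes nothing by \eqref{invariants}.

For $Y$, \eqref{M} and \eqref{product} give $|Y|_1\le CN^2\vv^{12}$. By \eqref{split} and \eqref{minkowski}, we also have $|Q(F,F)|_3\le C\bar Q(\mu^{3/4},|R|_3)$. We integrate by parts once and apply Lemma \ref{trilinear} with $\chi=\vv^{12}\mu$:
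\[
\iint\partial^4Q(F,F)\,Y\,dx\,dv=-\iint\partial^3Q(F,F)\,\partial Y\,dx\,dv\le CN^2\|R\|_\nu .
\]

For $\partial^4R/M$, Leibniz's rule in \eqref{split} gives $\partial^4Q(F,F)=2Q(M,\partial^4R)+J$. Since $Q$ is symmetric, $J$ is a linear combination of the terms
\[
Q(\partial^jH,\partial^{4-j}R),\qquad H\in\{M,R\},\quad 1\le j\le4 .
\]
The term $2Q(M,\partial^4R)$ makes a nonpositive contribution, by \eqref{sign}. Minkowski's inequality and \eqref{product}, applied to $\partial H$ and $R$, show that
\[
|J|_0\le CN\bar Q(\mu^{3/4},|R|_3).
\]
Also $|\partial^4R/M|_0\le CN\mu^{5/8}\mu^{-1}$ by \eqref{M}, and $[\mu^{5/8}]<\infty$. So Lemma \ref{trilinear} bounds the contribution of $J$ by $CN^2\|R\|_\nu$.

Altogether, \eqref{dE} becomes
\[
\frac{dE}{dt}\le CN^2\Big\{N+\frac1\eps\|R\|_\nu\Big\}.
\]
By \eqref{initial}, $E(0)\le C(\beta+\delta)^2$. Since $M\le C$, \eqref{R} now gives
\[
\|\partial_{x_i}^4f\|_2^2\le CE\le C(\beta+\delta)^2+CN^2(\sqrt\eps+N).
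\]
From \eqref{low} we have $\|f\|_2\le C\{\beta+\delta+N(\sqrt\eps+N)\}$. The $L^2_vH^4_x$ norm is equivalent to $\|f\|_2+\sum_i\|\partial_{x_i}^4f\|_2$, and \eqref{high} follows.
\end{proof}

\subsection{$L^\infty$ Estimate}

We first record that
\begin{equation}\label{decay}
\int B\mu_*^{3/4}\big\{(\mu')^{1/4}+(\mu_*')^{1/4}+\mu^{1/4}\big\}\,d\omega\,dv_*\le C\,\frac{\nu}{\vv}\le C .
\end{equation}
Indeed, $v'\times\omega=v\times\omega$ and $v_*'\cdot\omega=v\cdot\omega$, so the braces are at most
\[
e^{-|v\times\omega|^2/8}+e^{-(v\cdot\omega)^2/8}+e^{-|v|^2/8}.
\]
This bound does not involve $v_*$, and its integral over $\Sp$ is $O(\vv^{-1})$. Since $b$ is bounded and $\gamma\le1$, \eqref{nu} gives \eqref{decay}.

\begin{lemma}\label{K}
For $2\le k\le4$,
\[
\|Kg\|_{X^k}\le C\|g\|_{X^k},\qquad
\|\nu^{-1}Kg\|_{X^k}\le\tfrac12\|g\|_{X^k}+C\|g\|_{L^2_vH^k_x}.
\]
\end{lemma}

\begin{proof}
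We have $Kg=\int B\{\mu'g_*'+\mu_*'g'-\mu g_*\}\,d\omega\,dv_*$. With $\Phi=\mu^{-3/4}|g|_k\le\|g\|_{X^k}$,
\begin{equation}\label{Kphi}
\mu^{-3/4}|Kg|_k\le\int B\mu_*^{3/4}\big\{(\mu')^{1/4}\Phi_*'+(\mu_*')^{1/4}\Phi'+\mu^{1/4}\Phi_*\big\}\,d\omega\,dv_* .
\end{equation}
So \eqref{decay} proves the first estimate. It also proves the second one for $|v|\ge L$, with $L$ large and fixed.

For $|v|\le L$, put $z=v_*-v$. Then $B\mu_*^{3/4}\le C_L|z|^\gamma e^{-|z|^2/4}$, and
\[
v_*-v=z,\qquad v'-v=(z\cdot\omega)\omega,\qquad v_*'-v=z-(z\cdot\omega)\omega .
\]
Consider the images of the finite measure $|z|^\gamma e^{-|z|^2/4}\,dz\,d\omega$ under these three maps, which do not depend on $v$. Each image is rotation invariant. Its radial part is absolutely continuous, because the lengths of the three vectors are $|z|$, $|z||\cos\vartheta|$ and $|z||\sin\vartheta|$. Hence each image has a density in $L^1(\R^3)$. It follows that for a fixed $\kappa\in L^1(\R^3)$,
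\[
\nu^{-1}\mu^{-3/4}|Kg|_k\le\int\kappa(y)\,\Phi(v+y)\,dy\qquad(|v|\le L).
\]
Write $\kappa=\kappa_1+\kappa_2$, where $\|\kappa_1\|_{L^1}\le\frac12$ and $\kappa_2$ is bounded with compact support. The first part contributes at most $\frac12\|g\|_{X^k}$, and the second at most $C\|g\|_{L^2_vH^k_x}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{linfty}]
Take the $H^k_x$ norm in \eqref{duhamel}. This norm is translation invariant, and
\begin{equation}\label{one}
\int_0^t\frac\nu\eps\,e^{-\nu(t-s)/\eps}\,ds\le1 .
\end{equation}
Thus $\sup_t\|g\|_{X^k}\le\|g(0)\|_{X^k}+\sup_t\|\nu^{-1}(Kg+S)\|_{X^k}$. Apply Lemma \ref{K} and absorb $\frac12\sup_t\|g\|_{X^k}$.
\end{proof}

\section{Acoustic Limit}

\subsection{Local Solutions}

It is enough to have existence for a time of order $\eps$.

\begin{lemma}\label{local}
There is $c_1>0$, depending only on the kernel, with the following property. If $\|f_0\|_{X^4}\le c_1$ and $\mu+f_0\ge0$, then \eqref{boltzmann} has a solution $F=\mu+f\ge0$ on $[0,c_1\eps]$ with $f(0)=f_0$ and $\sup_t\|f\|_{X^4}\le2\|f_0\|_{X^4}$.
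\end{lemma}

\begin{proof}
Let $r=2\|f_0\|_{X^4}$. Consider the map which sends $g$ to the right side of \eqref{duhamel}, with datum $f_0$ and $S=Q(g,g)$. We use the first estimate of Lemma \ref{K} for $Kg$, and \eqref{bilinear} with \eqref{one} for $S$. On the ball $\sup_t\|g\|_{X^4}\le r$, the map has norm at most $r/2+Cc_1r+Cr^2$ and Lipschitz constant at most $C(c_1+r)$. For small $c_1$ it is a contraction of this ball, and its fixed point is $f$.

To prove $F\ge0$, write the equation as
\[
DF+\frac1\eps\,\nu_FF=\frac1\eps\int BF'F_*'\,d\omega\,dv_*,\qquad \nu_F=\int BF_*\,d\omega\,dv_* .
\]
Since $|f|\le Cc_1\mu^{3/4}$, we have $\nu_F\ge\nu/2$ and $F\le\mu+Cc_1\mu^{3/4}$. Let $m\ge0$ be the least number such that $F\ge-m\mu^{3/4}$ almost everywhere on $[0,c_1\eps]\times\Omega\times\R^3$. The product $F'F_*'$ is negative only when its factors have opposite signs. So \eqref{decay} and \eqref{nu} give
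\[
\int BF'F_*'\,d\omega\,dv_*\ge-Cm(1+c_1\nu)\mu^{3/4}.
\]
We integrate along characteristics, using $F(0)\ge0$, $t\le c_1\eps$ and $\nu_F\ge\nu/2$, and find $m\le Cc_1m$. Hence $m=0$ for small $c_1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
By \eqref{initial}, we may enlarge $C_*$ so that $\|f(0)\|_{X^4}\le C_*(\beta+\delta)$. Decrease $\eps_0$ and $\delta_0$ until
\[
2C_*(A\eps_0+\delta_0)\le\min\{N_0,c_1\}.
\]
Suppose that a nonnegative solution exists on $[0,t_1]$ with $N\le C_*(\beta+\delta)$. This is true for $t_1=0$. Lemma \ref{local} extends the solution to the time $\min\{t_1+c_1\eps,\tau\}$, with $N\le2C_*(\beta+\delta)\le N_0$. Theorem \ref{uniform} then restores $N\le C_*(\beta+\delta)$. After finitely many steps we have a nonnegative solution on $[0,\tau]$ with this bound.

Since $Q(\mu,G)=0$, the difference $w=f-\delta G=\delta(G^\eps-G)$ solves \eqref{linear} with
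\[
S=Q(f,f)-\eps\delta\,DG .
\]
The function $DG/\mu$ is a polynomial in $v$ whose coefficients are bounded in $H^3$. With \eqref{bilinear}, this gives $\|\nu^{-1}S\|_{X^2}\le C(N^2+\eps\delta)$. Lemma \ref{linfty} with $k=2$, together with \eqref{initial} and \eqref{low}, now yields
\[
\sup_{0\le t\le\tau}\|w\|_{X^2}\le C\{\beta+\delta^2+\sqrt\eps N+N^2+\eps\delta\}\le C\{\beta+\sqrt\eps\,\delta+\delta^2\}.
\]
Dividing by $\delta$ gives the first inequality in \eqref{rate}. The second follows from $\beta\le A\eps$ and $2\sqrt\eps\le\eps/\delta+\delta$.
\end{proof}

\end{document}
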